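\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Lower order terms by column operations]
{Lower order terms for the moments of quadratic $L$-functions
by column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goulden, Huynh, Rishikesh, and
Rubinstein on the coefficients of the conjectured moment polynomials of
$L(1/2,\chi_d)$. The leading coefficient and all the lower ones come from
a single column reduction, based on the identity $(1+2t)^2=1+4t(1+t)$,
and one use of the pigeonhole principle. No theory of symmetric functions
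is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give an elementary proof of the main theorem of Goulden,
Huynh, Rishikesh, and Rubinstein \cite[Theorem 1.1]{GHRR}, which determines
every coefficient of the polynomials that are conjectured to govern the
central moments of quadratic Dirichlet $L$-functions.

Katz and Sarnak \cite{KS} attached the unitary symplectic group to this
family, and Keating and Snaith \cite{KeS} used that group to predict the
main term of each moment. Conrey, Farmer, Keating, Rubinstein, and Snaith
\cite{CFKRS} then proposed a complete polynomial for the $k$-th moment,
in the form of a $k$-fold residue. Since the number of variables grows
with $k$, the residue does not show how a given coefficient depends on $k$.

For the Riemann zeta function, this dependence was found in \cite{CFKRS2}.
Each coefficient is a combination of arithmetic quantities, whose weights
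are sums of determinants. After normalization the weights are polynomials
in $k$, as is shown there with the help of factorial Schur functions.
Dehaye \cite{D} gave a second approach through skew tableaux and
Frobenius--Schur functions. He also announced a version for symplectic and
orthogonal families, which to our knowledge has not appeared.

The quadratic families were treated in \cite{GHRR}. There the residue is
turned, by differential operators, into a sum of determinants of binomial
coefficients. The rows of each determinant are sorted, and the result is
evaluated using the dual Jacobi--Trudi identity, the dual Cauchy identity,
and the product formula for a staircase Schur function. Three further
arguments make the range of summation independent of $k$: one follows a
chain of coinciding rows, one finds linear factors of the determinants, and
one tracks a falling factorial through the sorting.

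Our proof starts from the same determinants of reciprocal factorials, but
scales them differently. In \cite{GHRR} the upper index of each binomial
coefficient depends on the row. We make it depend on the column, where it
runs through the odd numbers $2k-1,\dots,3,1$. Taking differences of columns
then reduces every determinant to one of fixed size, with no sorting
(Lemma~\ref{lem:columns}). Moreover, the factors removed from the rows have
the zeros needed to fix the range of summation, so that a single observation
(Lemma~\ref{lem:zeros}) replaces the three arguments above.

\subsection{The moment polynomials for $L(1/2,\chi_d)$}

Let $k$ be a positive integer. The conjecture of \cite{CFKRS} states that
\[
  \sum_{0<\pm d<Y} L(1/2,\chi_d)^k \sim
  \frac{3}{\pi^2}\int_1^Y Q_\pm(k,\log t)\,dt,
\]
where $d$ runs over fundamental discriminants and
\begin{equation}\label{eq:Q}
  Q_\pm(k,x)=\frac{(-1)^{\binom k2}2^k}{k!\,(2\pi i)^k}
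  \oint\!\cdots\!\oint
  \frac{G_\pm(z)\,\Delta(z^2)^2}{\prod_{j} z_j^{2k-1}}\,
  e^{\frac x2\sum_j z_j}\,dz_1\cdots dz_k .
\end{equation}
The contours are small circles about $0$. We have written
$z=(z_1,\dots,z_k)$, $z^2=(z_1^2,\dots,z_k^2)$,
$\Delta(z)=\det(z_i^{j-1})=\prod_{i<j}(z_j-z_i)$, and
\begin{align*}
  G_\pm(z)&=A_k(z)\prod_{j} X(\tfrac12+z_j,a)^{-1/2}
            \prod_{i\le j}\zeta(1+z_i+z_j),\\
  X(s,a)&=\pi^{s-\frac12}\,
          \Gamma\bigl(\tfrac{1-s+a}{2}\bigr)\big/
          \Gamma\bigl(\tfrac{s+a}{2}\bigr),
\end{align*}
with $a=0$ for the sign $+$ and $a=1$ for the sign $-$. The Euler product
\begin{multline*}
  A_k(z)=\prod_p \Biggl[\frac{\prod_{i\le j}(1-p^{-1-z_i-z_j})}{1+p^{-1}}\\
  \times\biggl(\frac12\prod_{j}(1-p^{-\frac12-z_j})^{-1}
  +\frac12\prod_{j}(1+p^{-\frac12-z_j})^{-1}+\frac1p\biggr)\Biggr]
\end{multline*}
is holomorphic near the origin. Set $a_k=A_k(0)$. Everything below concerns
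the residue \eqref{eq:Q} itself and does not depend on the conjecture.

By a \emph{sequence} $u=(u_1,u_2,\dots)$ we mean a sequence of non-negative
integers with finite sum $|u|$. Let $l(u)$ be the position of its last
non-zero entry, with $l(0)=0$. A \emph{partition} is a weakly decreasing
sequence, and $u\sim\lambda$ means that $u$ is a rearrangement of $\lambda$,
zeros included. The function
\begin{equation}\label{eq:H}
  H_\pm(z)=\frac1{a_k}\,G_\pm(z)\prod_{i\le j}(z_i+z_j)
\end{equation}
is symmetric and holomorphic near the origin, and $H_\pm(0)=1$. Its Taylor
series therefore has the form
\begin{equation}\label{eq:b}
  H_\pm(z)=\sum_\lambda b^\pm_\lambda(k)\,m_\lambda(z),\qquad
  m_\lambda(z)=\sum_{u\sim\lambda,\ l(u)\le k} z_1^{u_1}\cdots z_k^{u_k},
\end{equation}
where we take $b^\pm_\lambda(k)=0$ if $l(\lambda)>k$.

Let $[t^e]f$ denote the coefficient of $t^e$ in a power series $f$; it is $0$
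if $e<0$. To each sequence $u$ we attach two polynomials in $k$:
\begin{align}
  R_u(k)&=\prod_{i\ge1}(k-i+1)(k-i+2)\cdots(k-i+u_i),\label{eq:R}\\
  T_u(k)&=\det\Bigl([t^{\,u_i-i+j}]\,(1+2t)(1+t)^{k-j}\Bigr)_{1\le i,j\le m}.
  \label{eq:T}
\end{align}
Empty products and determinants are $1$. In \eqref{eq:T}, $m$ is any integer
with $m\ge l(u)$. The choice does not matter, since a row with $u_i=0$ has
$1$ on the diagonal and zeros to the left of it. For a partition $\lambda$, put
\begin{equation}\label{eq:N}
  N_\lambda(k)=\sum_{u\sim\lambda,\ l(u)\le|\lambda|}R_u(k)\,T_u(k).
\end{equation}

\begin{theorem}[Goulden, Huynh, Rishikesh, Rubinstein]\label{thm:main}
Let $k\ge1$ and $n=k(k+1)/2$. Then
$Q_\pm(k,x)=\sum_{r=0}^{n}c_\pm(r,k)\,x^{n-r}$, where
\begin{equation}\label{eq:c0}
  c_\pm(0,k)=c(0,k):=\frac{a_k}{2^k}\prod_{j=0}^{k-1}\frac{(2j)!}{(k+j)!}
\end{equation}
and, for $r\ge1$,
\begin{equation}\label{eq:cr}
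  c_\pm(r,k)=c(0,k)\sum_{|\lambda|=r}b^\pm_\lambda(k)\,N_\lambda(k).
\end{equation}
For every partition $\lambda$, the polynomial $N_\lambda(k)$ has degree at
most $2|\lambda|$.
\end{theorem}

To illustrate, the sequences needed for $r=1$ and $r=2$ are the following.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 u & R_u(k) & T_u(k)\\ \hline
 (1)   & k      & k+1\\
 (1,1) & k(k-1) & \tfrac12(k+1)(k+2)\\
 (2)   & k(k+1) & \tfrac12(k-1)(k+2)\\
 (0,2) & (k-1)k & -\tfrac12(k+1)(k+2)
\end{array}
\]
Thus $N_{(1)}(k)=k(k+1)$ and $N_{(1,1)}(k)=\frac12(k-1)k(k+1)(k+2)$, while the
last two lines cancel to give $N_{(2)}(k)=0$. These are the values found in
\cite{GHRR}.

The definition of $N_\lambda(k)$ in \cite[Section 2.2]{GHRR} looks different
from \eqref{eq:N}, and we shall check that the two sums agree term by term.
That definition involves
\begin{align}
  W_u(k)&=\prod_{i\ge1}(k+i-1)(k+i-2)\cdots(k+i-u_i),\label{eq:W}\\
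  D_u(k)&=\det\left(\binom{k+i-1-u_i}{2j-2}\right)_{1\le i,j\le k}.
  \label{eq:D}
\end{align}
(The matrix in \cite{GHRR} has both its rows and its columns in the opposite
order.) Call $u$ \emph{regular} if the numbers $u_i-i$, $1\le i\le l(u)$, are
distinct. These numbers are all at least $1-l(u)$. So for regular $u$ their
decreasing rearrangement is $\alpha_i-i$, $1\le i\le l(u)$, for a partition
$\alpha=\alpha(u)$ of $|u|$. Let $\varepsilon(u)$ be the sign of the sorting
permutation.

\begin{theorem}\label{thm:same}
For each partition $\alpha$ there is a polynomial $P_\alpha$ such that
$D_\alpha(k)=2^{\binom k2-|\alpha|}P_\alpha(k)$ whenever
$k\ge\max(l(\alpha),\alpha_1)$. Moreover,
\begin{equation}\label{eq:Nold}
  N_\lambda(k)=
  \sum_{\substack{u\sim\lambda,\ l(u)\le|\lambda|\\ u\ \mathrm{regular}}}
  \varepsilon(u)\,P_{\alpha(u)}(k)\,W_u(k).
\end{equation}
\end{theorem}

The right side of \eqref{eq:Nold} is the definition used in \cite{GHRR}, and
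the existence of $P_\alpha$ is part of Corollary 1.3 there. Here it is deduced
afterwards, and plays no role in the proof of Theorem~\ref{thm:main}.

Some of our ingredients have close relatives in earlier work. The reduction
to \eqref{eq:cF} below is that of \cite{CFKRS2} and \cite{GHRR}, with the
differential operators replaced by the familiar symmetrization behind
Andr\'eief's identity. When $u$ is a partition, the ratio $F_u(k)/F_0(k)$ of
the determinants in \eqref{eq:F} is a shifted Schur function \cite{OO} at
$(k,k-1,\dots,1)$, and Lemma~\ref{lem:columns} is akin to the Jacobi--Trudi
formulas of \cite{CL}, \cite{GH}, and \cite{OO}. For partitions, $T_u$ also
occurs in \cite{GHRR}, as a multivariate coefficient attached to the conjugate
partition; see Remark~\ref{rem:conj}. The bound $l(u)\le|u|$ in
Lemma~\ref{lem:zeros} corresponds to \cite[Proposition 2.5]{GHRR}. None of
these results is assumed in our proofs.

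Theorem~\ref{thm:main} is proved in Section~\ref{sec:terms} and
Theorem~\ref{thm:same} in Section~\ref{sec:det}. In Section~\ref{sec:ell} we
note that the same computation covers the quadratic twists of an elliptic curve.

\section{Terms of the moment polynomial}\label{sec:terms}

We first write the residue as a sum of determinants. Since
\[
  2^k z_1\cdots z_k\,\Delta(z^2)=\Delta(z)\prod_{i\le j}(z_i+z_j),
\]
equations \eqref{eq:Q} and \eqref{eq:H} give
\begin{equation}\label{eq:coef}
  Q_\pm(k,x)=a_k\frac{(-1)^{\binom k2}}{k!}\,
  \bigl[(z_1\cdots z_k)^{2k-1}\bigr]\,
  H_\pm(z)\,\Delta(z)\,\Delta(z^2)\,e^{\frac x2\sum_j z_j}.
\end{equation}
Insert the series \eqref{eq:b}. The product $\Delta(z)\Delta(z^2)$ is
homogeneous of degree $3\binom k2$, and $k(2k-1)-3\binom k2=n$. Hence
$m_\lambda$ meets only the part of the exponential of degree $n-|\lambda|$.
It contributes nothing if $|\lambda|>n$, and otherwise it contributes
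$(x/2)^{n-|\lambda|}$ times its contribution at $x=2$.

Next expand
$(-1)^{\binom k2}\Delta(z)=\sum_{\sigma\in S_k}\sgn(\sigma)\prod_i
z_{\sigma(i)}^{k-i}$. The remaining factor
$m_\lambda(z)\Delta(z^2)e^{\sum z_j}$ is skew-symmetric, and the monomial
being extracted is symmetric. So the $k!$ terms contribute equally, and we
may keep only $\prod_i z_i^{k-i}$ and drop the $1/k!$. For each monomial
$\prod_i z_i^{u_i}$ of $m_\lambda$, multiply row $i$ of
$\Delta(z^2)=\det(z_i^{2j-2})$ by $z_i^{k-i+u_i}e^{z_i}$, and take the
coefficient of $z_i^{2k-1}$ in that row. The result is
\begin{equation}\label{eq:F}
  F_u(k)=\det\left(\frac1{(2k-2j+1-d_i)!}\right)_{1\le i,j\le k},
  \qquad d_i=k-i+u_i,
\end{equation}
where $1/e!=0$ for $e<0$. Thus $Q_\pm(k,x)$ has the form stated in
Theorem~\ref{thm:main}, with
\begin{equation}\label{eq:cF}
  c_\pm(r,k)=\frac{a_k}{2^{\,n-r}}\sum_{|\lambda|=r}b^\pm_\lambda(k)
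  \sum_{u\sim\lambda,\ l(u)\le k}F_u(k).
\end{equation}

\subsection{The leading term}

Let
\begin{equation}\label{eq:g}
  g_k=\prod_{j=0}^{k-1}\frac{j!}{(2j+1)!}=\prod_{j=0}^{k-1}\frac{(2j)!}{(k+j)!}.
\end{equation}
The two products are equal because cross-multiplying gives
$0!\,1!\cdots(2k-1)!$ on both sides. The leading term requires only $F_0(k)$,
but it is no harder to evaluate every $F_u(k)$ at once.

\begin{lemma}\label{lem:columns}
For every sequence $u$ and every integer $k\ge l(u)$,
\[
  F_u(k)=2^{\binom k2-|u|}\,g_k\,R_u(k)\,T_u(k).
\]
\end{lemma}

\begin{proof}
For integers $q,d\ge0$ the binomial theorem gives
\[
  \frac1{(q-d)!}=\frac{d!}{2^d\,q!}\,[t^d]\,(1+2t)^q .
\]
Apply this with $q=2(k-j)+1$ and $d=d_i$, and write $(1+2t)^2=1+w$, where
$w=4t(1+t)$. Then
\begin{equation}\label{eq:scaled}
  F_u(k)=\prod_{i=1}^k\frac{d_i!}{2^{d_i}(2i-1)!}\ \cdot\
  \det\Bigl([t^{d_i}]\,(1+2t)(1+w)^{k-j}\Bigr)_{1\le i,j\le k}.
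\end{equation}
We have $\sum_i d_i=\binom k2+|u|$ and $\prod_i d_i!=R_u(k)\prod_i(k-i)!$, so
the product in front is $2^{-\binom k2-|u|}g_kR_u(k)$.

Now $w^{k-j}$ equals $(1+w)^{k-j}$ plus a linear combination of lower powers
of $1+w$. By adding to each column a combination of the later ones, we may
therefore replace $(1+w)^{k-j}$ by $w^{k-j}$ in \eqref{eq:scaled}. The $(i,j)$
entry becomes
\[
  [t^{\,k-i+u_i}]\,(1+2t)\bigl(4t(1+t)\bigr)^{k-j}
  =4^{k-j}\,[t^{\,u_i-i+j}]\,(1+2t)(1+t)^{k-j}.
\]
By \eqref{eq:T} with $m=k$, the determinant is $4^{\binom k2}T_u(k)$.
\end{proof}

Since $R_0=T_0=1$ and $n-\binom k2=k$, the case $r=0$ of \eqref{eq:cF} reads
$c_\pm(0,k)=2^{-k}a_kg_k$. This is \eqref{eq:c0}.

\subsection{The lower order terms}

For general $r$, Lemma~\ref{lem:columns} turns \eqref{eq:cF} into
\begin{equation}\label{eq:almost}
  c_\pm(r,k)=c(0,k)\sum_{|\lambda|=r}b^\pm_\lambda(k)
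  \sum_{u\sim\lambda,\ l(u)\le k}R_u(k)\,T_u(k).
\end{equation}
It remains to exchange the condition $l(u)\le k$ for $l(u)\le|\lambda|$.

\begin{lemma}\label{lem:zeros}
Suppose that $T_u$ is not the zero polynomial. Then $u$ is regular, and $R_u$
vanishes at $0,1,\dots,l(u)-1$. In particular, $l(u)\le|u|$.
\end{lemma}

\begin{proof}
Let $m=l(u)$. Row $i$ of \eqref{eq:T} depends only on $i-u_i$, so the integers
$i-u_i$, $1\le i\le m$, are distinct. They are all less than $m$, because
$u_m>0$.

Fix an integer $h$ with $0\le h<m$. The $m-h$ integers $i-u_i$ with
$h<i\le m$ cannot all lie among the $m-h-1$ values $h+1,\dots,m-1$. Hence
$i-u_i\le h<i$ for some $i$. The $i$-th factor of \eqref{eq:R} has the roots
$i-u_i,\dots,i-1$, so $R_u(h)=0$. Finally, $R_u$ is monic of degree $|u|$ and
has at least $m$ roots, so $m\le|u|$.
\end{proof}

Let $k\ge0$ be an integer and $u\sim\lambda$. By Lemma~\ref{lem:zeros}, the
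number $R_u(k)T_u(k)$ is zero unless both $l(u)\le k$ and $l(u)\le|\lambda|$.
Therefore
\begin{equation}\label{eq:range}
  \sum_{u\sim\lambda,\ l(u)\le k}R_u(k)\,T_u(k)=N_\lambda(k),
\end{equation}
and \eqref{eq:almost} becomes \eqref{eq:cr}.

For the degree, put $e=u_i-i+j$. The $(i,j)$ entry of \eqref{eq:T} is
$\binom{k-j}{e}+2\binom{k-j}{e-1}$, which is zero if $e<0$ and is a polynomial
in $k$ of degree $e$ otherwise. Each non-zero term in the expansion of the
determinant thus has degree $\sum_i(u_i-i+\sigma(i))=|u|$. As $R_u$ also has
degree $|u|$, the finite sum \eqref{eq:N} has degree at most $2|\lambda|$.
Theorem~\ref{thm:main} is proved. \qed

\section{The determinants of binomial coefficients}\label{sec:det}

\begin{proof}[Proof of Theorem~\ref{thm:same}]
Let $u$ be a sequence, and let $k\ge l(u)$ be large enough that all the numbers
$M_i=k+i-1-u_i$ are non-negative. For a partition $\alpha$ this says exactly
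that $k\ge\max(l(\alpha),\alpha_1)$. The $(i,j)$ entry of \eqref{eq:F} is
\[
  \frac1{(M_i-2j+2)!}=\frac{(2j-2)!}{M_i!}\binom{M_i}{2j-2},
\]
and $W_u(k)=\prod_{i=1}^k(k+i-1)!/M_i!\ne0$. Hence $F_u(k)=g_kW_u(k)D_u(k)$ by
\eqref{eq:g}. Comparing with Lemma~\ref{lem:columns}, we get
\begin{equation}\label{eq:P}
  D_u(k)=2^{\binom k2-|u|}P_u(k),\qquad\text{where }P_u:=R_uT_u/W_u .
\end{equation}

The rational function $P_u$ is a polynomial. Otherwise it has a pole at a root
$c$ of $W_u$, which is an integer, and
$P_u(c+t)=f(t)/(t\,h(t))$ with $f,h\in\Z[t]$ and $f(0)\ne0$. A large prime $p$
does not divide $f(p)$, so it divides the reduced denominator of $P_u(c+p)$.
But that denominator is a power of $2$ by \eqref{eq:P}, since $D_u(c+p)$ is an
integer. This contradiction proves the first assertion.

If $u$ is not regular, then $T_u=0$ by Lemma~\ref{lem:zeros}. If $u$ is
regular, sorting the rows of \eqref{eq:D} gives
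$D_u(k)=\varepsilon(u)D_{\alpha(u)}(k)$ for all large $k$, and so
$P_u=\varepsilon(u)P_{\alpha(u)}$. Thus
$R_uT_u=\varepsilon(u)P_{\alpha(u)}W_u$, and \eqref{eq:N} agrees with
\eqref{eq:Nold} term by term.
\end{proof}

\begin{remark}\label{rem:conj}
Although we do not need it, $P_\alpha$ equals $T_\mu$, where $\mu$ is the
partition conjugate to $\alpha$. Aitken's formula \cite[Corollary 7.16.3]{St}
says that, for partitions $\alpha\subseteq\rho$ with at most $k$ parts, the
number of standard tableaux of shape $\rho/\alpha$ is
\[
  (|\rho|-|\alpha|)!\,\det\bigl(1/(\rho_j-\alpha_i-j+i)!\bigr)_{1\le i,j\le k}.
\]
For $\rho=(k,k-1,\dots,1)$ this determinant is $F_\alpha(k)$. As $\rho$ is
self-conjugate, $F_\alpha(k)=F_\mu(k)$ for large $k$, and so
$R_\alpha T_\alpha=R_\mu T_\mu$. Both $R_\mu$ and $W_\alpha$ are the product of
$k+i-j$ over the boxes $(i,j)$ of $\alpha$, whence $P_\alpha=T_\mu$. In view of
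\[
  \prod_{1\le i<j\le m}(z_i-z_j)(1+z_i+z_j)
  =\det\bigl((z_i+z_i^2)^{m-j}\bigr)_{1\le i,j\le m},
\]
this recovers the second formula of \cite[Theorem 1.2]{GHRR}.
\end{remark}

\section{Quadratic twists of an elliptic curve}\label{sec:ell}

For the family of even quadratic twists of an elliptic curve, the polynomial
conjectured in \cite{CFKRS} takes the form
\[
  \Upsilon_k(x)=2^ka_k\frac{(-1)^{\binom k2}}{k!}\,
  \bigl[(z_1\cdots z_k)^{2k-2}\bigr]\,
  H(z)\,\Delta(z)\,\Delta(z^2)\,e^{x\sum_j z_j}
\]
once the poles of the zeta factors have been cancelled. The constant $a_k$ and
the symmetric power series $H=\sum_\lambda b_\lambda(k)m_\lambda$ now depend on
the curve; see \cite[Section 5]{GHRR}. Their values do not matter here.

The steps that led from \eqref{eq:coef} to \eqref{eq:cF} show that the
coefficient of $x^{\binom k2-r}$ in $\Upsilon_k(x)$ is
\[
  c_r(k)=2^ka_k\sum_{|\lambda|=r}b_\lambda(k)\sum_{u\sim\lambda,\ l(u)\le k}
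  \det\left(\frac1{(2k-2j-d_i)!}\right)_{1\le i,j\le k},
\]
with $d_i=k-i+u_i$ as before. The entries $1/(-d_i)!$ of the last column vanish
unless $i=k$ and $u_k=0$. So the determinant is $F_u(k-1)$ if $l(u)\le k-1$,
and $0$ otherwise. Lemma~\ref{lem:columns} and \eqref{eq:range}, applied with
$k-1$ in place of $k$, now give
\[
  c_r(k)=2^{\,k+\binom{k-1}2-r}\,a_k\,g_{k-1}
  \sum_{|\lambda|=r}b_\lambda(k)\,N_\lambda(k-1)
\]
for all $k\ge1$. This is the formula obtained in \cite[Section 5]{GHRR}.

\begin{thebibliography}{CFKRS2}

\bibitem[CL]{CL}
W.~Y.~C. Chen and J.~D. Louck,
\emph{The factorial Schur function},
J. Math. Phys. \textbf{34} (1993), 4144--4160.

\bibitem[CFKRS]{CFKRS}
J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein, and N.~C. Snaith,
\emph{Integral moments of $L$-functions},
Proc. London Math. Soc. (3) \textbf{91} (2005), 33--104.

\bibitem[CFKRS2]{CFKRS2}
J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein, and N.~C. Snaith,
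\emph{Lower order terms in the full moment conjecture for the Riemann zeta
function}, J. Number Theory \textbf{128} (2008), 1516--1554.

\bibitem[D]{D}
P.-O. Dehaye,
\emph{Combinatorics of lower order terms in the moment conjectures for the
Riemann zeta function}, arXiv:1201.4478.

\bibitem[GH]{GH}
I.~P. Goulden and A.~M. Hamel,
\emph{Shift operators and factorial symmetric functions},
J. Combin. Theory Ser. A \textbf{69} (1995), 51--60.

\bibitem[GHRR]{GHRR}
I.~P. Goulden, D.~K. Huynh, Rishikesh, and M.~O. Rubinstein,
\emph{Lower order terms for the moments of symplectic and orthogonal families
of $L$-functions}, J. Number Theory \textbf{133} (2013), 639--674.
Numbering follows arXiv:1203.4647.

\bibitem[KS]{KS}
N.~M. Katz and P.~Sarnak,
\emph{Zeroes of zeta functions and symmetry},
Bull. Amer. Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[KeS]{KeS}
J.~P. Keating and N.~C. Snaith,
\emph{Random matrix theory and $L$-functions at $s=1/2$},
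Comm. Math. Phys. \textbf{214} (2000), 91--110.

\bibitem[OO]{OO}
A.~Okounkov and G.~Olshanski,
\emph{Shifted Schur functions},
St. Petersburg Math. J. \textbf{9} (1998), 239--300; arXiv:q-alg/9605042.

\bibitem[St]{St}
R.~P. Stanley,
\emph{Enumerative combinatorics, Vol.~2},
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
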